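\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\title{Social Pressure in Group Decision Making\\[2ex]
A cube-root law for the random field Ising model on any network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galam's random field Ising model of group decision making is studied on an arbitrary network of ferromagnetic exchanges, with no mean field assumption. The pressure $S$ needed to win a majority among $N$ randomly biased persons is determined. It succeeds on all networks if and only if $S\gg N^{-1/3}$. For standard Gaussian biases at $T=0$, small $S$ and $NS^3$ bounded below, the largest failure probability over all networks is $\Phi\big(-(1+o(1))(2/\pi)^{1/4}\sqrt{NS^3}\big)$, where $\Phi$ is the normal distribution function. It is reached by one cohesive minority among isolated persons. The corresponding formula is obtained at every temperature. The exponent $1/3$ also holds for all symmetric log-concave biases, with an explicit bound at every group size.
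\end{abstract}

\section{Statistical physics of social pressure}

The random field Ising model has become a standard description of binary collective choice. Following his work with Moscovici [1], Galam applied it at zero temperature to a finite group which minimizes its conflicts [2]. Related models describe discrete choice in economics [3] and abrupt opinion shifts [4].

A main conclusion of [2] is that a weak external pressure selects the group choice, and that individual biases are needed to resist it. The first part is obtained for unbiased persons. Biases are then analysed in mean field theory, for two subgroups and without pressure. This leaves open how much pressure a biased group requires, and how the answer depends on who talks to whom.

Later work covers particular networks or regimes. In the ordered mean field model the phase is selected by the sum of the random fields, which is of order $\sqrt N$ [5, 6]. The same mechanism operates on cubic lattices with vanishingly weak fields [7]. Central limit theorems are known for general couplings at high temperature [8]. Positive correlations give self-averaging for typical values of the parameters, or after a small perturbation [9, 10]. On sparse social graphs, the agreement of the ground state with the total field has been studied numerically [11].

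The question is also a form of Condorcet's jury problem for dependent voters. There the majority is known to be reliable if each voter has a small effect on the outcome [12]. Under majority dynamics it is reliable on transitive networks, but fails on some others [13]. Under repeated averaging the group is accurate only if nobody keeps a finite share of the influence [14].

Here we solve the problem for all networks at once. Degrees, exchange amplitudes and temperature are unrestricted, so critical and ordered groups are included. We find the scale of the required pressure, $N^{-1/3}$, the asymptotic worst-case failure probability with its constant, and a network which realizes it. To our knowledge none of these was known. The scale is not visible in the two extreme cases, since isolated persons and a fully cohesive group both yield to any $S\gg N^{-1/2}$.

Section 2 gives the model and the results. Section 3 bounds the change in biases needed to undo a pressure. Section 4 shows that exchanges cannot suppress the individual response. The two are combined in Section 5 to bound the failure probability. Section 6 treats non-Gaussian biases. Section 7 works out four cases, among them the minority case which proves the bound sharp. Section 8 concludes.

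\section{The networked group}

Each of $N$ persons makes a choice $c_i=\pm1$, and the collective choice is $C=\sum_i c_i$. As in Eq.~(16) of [2], the group maximizes
\begin{equation}
G=\sum_{i<j}I_{ij}c_ic_j+\sum_{i=1}^N(S+h_i)c_i .
\end{equation}
Here $S>0$ is the social pressure and the $h_i$ are independent random biases. A \emph{network} is any fixed array $I_{ij}\ge0$. The anticipating group of [2] is the case $I_{ij}=2\gamma/N$.

We also allow non-rational behavior. At temperature $T>0$ a configuration has probability proportional to $e^{G/T}$. The limit $T\to0$ is the rational group, with ties between maximizers broken uniformly. The symbol $\Prob$ covers both the biases and the choices.

Let $\varphi_\delta$ and $\Phi_\delta$ be the density and distribution function of a centered Gaussian of variance $\delta$. The index is dropped for $\delta=1$. With a standard Gaussian bias, an isolated person has mean choice $aS+o(S)$, where
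\begin{equation}\label{a}
a=a(T)=\int_{-\infty}^{\infty}\frac{\varphi(Tt)}{\cosh^2t}\,dt\ \le\ a(0)=\sqrt{2/\pi}.
\end{equation}
So isolated persons produce a margin close to $aNS$. We ask how likely a network is to bring it down to $qNS$. The majority question is $q=0$.

\begin{theorem}
Let the biases be standard Gaussian. Fix $T\ge0$ and a real number $q<a(T)$. If $N\to\infty$ and $S\to0$ with $\liminf NS^3>0$, then
\begin{equation}\label{main}
\sup_{\rm networks}\Prob(C\le qNS)=\Phi\Big(-(1+o(1))\sqrt{(a-q)NS^3}\Big).
\end{equation}
This value is reached by a cohesive bloc of $(a-q+o(1))NS$ persons, all others being isolated.
\end{theorem}

The probability $\Prob(C\le0)$ is nonincreasing in $S$. Hence it tends to zero uniformly over networks if and only if $NS^3\to\infty$. For a rational group with $N^{-1/3}\ll S\ll1$, its largest value is $\exp\{-(1+o(1))NS^3/\sqrt{2\pi}\}$.

For the second result, call the biases \emph{regular} if $h_i=\psi_i(\eta_i)$, where the $\eta_i$ are independent with density $e^{-|t|}/2$, and each $\psi_i$ is odd, nondecreasing and 1-Lipschitz. Their laws may differ from person to person. Every symmetric log-concave law is regular in suitable units.

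\begin{theorem}
For regular biases, any $N$, any network, $0<S\le8$ and $ST\le72$,
\begin{equation}\label{general}
\Prob(C\le0)\le\exp\Big\{-\frac{NS^2}{288}\tanh\frac{S}{8+4T}\Big\}.
\end{equation}
\end{theorem}

The derivations rest on the following published inequalities. Norms are Euclidean. Let $Z$ have independent centered Gaussian coordinates of variance $\delta$, and let $A$ be a Borel set with $\Prob(Z\in A)\ge\Phi_\delta(u)$.
\begin{itemize}
\item \emph{Isoperimetry} [15]: $\Prob(\dist(Z,A)\le s)\ge\Phi_\delta(u+s)$ for $s\ge0$.
\item \emph{Shift inequality} [16]: $\Prob(Z+v\in A)\ge\Phi_\delta(u-\|v\|)$ for every vector $v$.
\item \emph{Maurey's inequality} [17]: if bounded measurable $f,g$ satisfy $f(z)+g(z')\le\sum_jw(z_j-z_j')$ with $w(t)=t^2/(4\delta)$, then $\E e^{f(Z)}\,\E e^{g(Z)}\le1$. By Jensen's inequality, $\E e^{f(Z)}\le e^{-\E g(Z)}$. The same holds with $\eta$ in place of $Z$ if $w(t)=t^2/36$ for $|t|\le4$ and $w(t)=\frac29(|t|-2)$ otherwise.
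\end{itemize}

\section{The cost of a reversal}

In Sections 3 to 6 we work at $T>0$ and let $T\to0$ in the final bounds.

Let $x\in\mathbb R^N$ be the vector of total fields. For a number $s$, we write $x+s$ for the vector with $s$ added to every coordinate. Let $p_i(x)$ be the probability that $c_i=1$ in the fields $x$, and put
\[
M(x)=\sum_i\big(2p_i(x)-1\big),\qquad \rho_i(x)=\sum_j\partial_jp_i(x).
\]
Thus $M$ is the thermal mean of $C$, and $\rho_i$ is the response of person $i$ to a uniform pressure. The derivative $\partial_jp_i$ is the thermal covariance of $c_i$ and $c_j$ divided by $2T$. It is nonnegative by the FKG inequality [18]. Therefore
\begin{equation}\label{basic}
0\le p_i\le1,\qquad \partial_jp_i=\partial_ip_j\ge0,\qquad p_i(-x)=1-p_i(x).
\end{equation}
In particular $M$ is odd and nondecreasing, and $\partial_jM=2\rho_j$.

\subsection{Fixed biases}

Take two field vectors $x,y$, put $v=y-x$ and let $r>0$. Suppose that numbers $b_j\ge0$ satisfy
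\begin{equation}\label{floor}
\rho_j(x+tv+\theta)\ge b_j\qquad\mbox{for }0\le t\le1,\ |\theta|\le r,
\end{equation}
and set $B=\sum_jb_j$. We average over a uniform shift of the fields, a device familiar from the work of Aizenman and Wehr [19]. Let
\[
g(z)=\frac1{2r}\int_0^rM(z+\theta)\,d\theta .
\]
Its derivatives are
\[
\partial_jg(z)=\frac1r\int_0^r\rho_j(z+\theta)\,d\theta=\frac{p_j(z+r)-p_j(z)}{r}.
\]
On the segment from $x$ to $y-r$ we thus have $b_j\le\partial_jg\le1/r$. Integration along it gives
\[
g(y-r)-g(x)\le\sum_j(v_j-r)b_j+\frac1r\sum_j(v_j-r)_+ ,
\]
where $t_+=\max(t,0)$. Condition (\ref{floor}) at $t=0$ and $t=1$ also gives
\[
g(x)\le\tfrac12M(x+r)-\tfrac12Br,\qquad g(y-r)\ge\tfrac12M(y-r)+\tfrac12Br .
\]
Combining these and using $(t-r)_+\le t^2/(4r)$, we obtain
\begin{equation}\label{cost}
\frac{M(y-r)-M(x+r)}2+2rB-v\cdot b\ \le\ \frac1r\sum_j(v_j-r)_+\ \le\ \frac{\|v\|^2}{4r^2}.
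\end{equation}
The choice $b=0$ is always allowed. After a translation by $r$ it reads
\begin{equation}\label{cost0}
M(y)-M(x+2r)\ \le\ \frac2r\sum_j(y_j-x_j-r)_+\ \le\ \frac{\|y-x\|^2}{2r^2}.
\end{equation}
Only Eq.~(\ref{basic}) was used. Both inequalities hold for any continuously differentiable functions $p_i$ with those properties.

\subsection{Random biases}

Let $\mathcal Z(x)$ be the partition function and $\langle\cdot\rangle_x$ the thermal average. The derivative of $\log\mathcal Z(x+\theta)$ in $\theta$ is $M(x+\theta)/T$, which is nondecreasing. So for $\lambda>0$,
\begin{equation}\label{thermal}
\langle e^{-\lambda C}\rangle_x=\frac{\mathcal Z(x-\lambda T)}{\mathcal Z(x)}\le e^{-\lambda M(x-\lambda T)} .
\end{equation}

Let $Z$ be Gaussian of variance $\delta$, as above. A bar denotes the average over $Z$, for instance $\bar M(x)=\E M(x+Z)$. The functions $\bar p_i$ still satisfy Eq.~(\ref{basic}).

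Take $s>0$ and $\lambda=s^2/(8\delta)$. Eq.~(\ref{cost0}) with $2r=s$ gives
\[
-\lambda M(x+z+s)+\lambda M(x+z')\le\frac{\|z-z'\|^2}{4\delta}.
\]
Maurey's inequality yields $\E e^{-\lambda M(x+Z+s)}\le e^{-\lambda\bar M(x)}$. Assume now that $\lambda T\le s$, and let the group decide in the random fields $x+Z+2s$. Eq.~(\ref{thermal}) and Markov's inequality give, for every real $k$,
\begin{equation}\label{tail}
\Prob(C\le k)\le\exp\Big\{-\frac{s^2}{8\delta}\big(\bar M(x)-k\big)\Big\}.
\end{equation}
\begin{center}
\emph{A little extra pressure secures the average margin, at a rate which does not depend on the network.}
\end{center}

\section{The responsive individual}

To use the term $2rB$ in Eq.~(\ref{cost}) we need a lower bound on the responses. We split the Gaussian biases as $h=X+Z$. The two parts are independent, with coordinate variances $1-\delta$ and $\delta$, where $0<\delta<1$.

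Fix a person $i$ and let $e_i$ be the $i$-th unit vector. Put $\ell(u)=1/(1+e^{-2u/T})$. Summing over the other choices gives $p_i(x)=\ell(u_i(x))$, where $u_i(x)-x_i$ does not depend on $x_i$. By Eq.~(\ref{basic}), $u_i$ is odd and nondecreasing in every coordinate. Let $A=\{u_i\ge0\}$, and let $\xi$ be an independent variable with distribution function $\ell$. It is symmetric, so $p_i(x)=\Prob(x+\xi e_i\in A)$. Define
\[
\alpha(x)=\Phi_\delta^{-1}\big(\Prob(x+Z\in A)\big).
\]
This function is nondecreasing. It is odd, since $\{u_i=0\}$ has measure zero. It is 1-Lipschitz by the shift inequality. A point $z$ within distance $s$ of $A$ satisfies $z+s\in A$, so isoperimetry gives
\begin{equation}\label{steep}
\alpha(x+s)\ge\alpha(x)+s\qquad(s\ge0).
\end{equation}
We have $\bar p_i(x)=\E\,\Phi_\delta(\alpha(x+\xi e_i))$. We call
\[
\beta_i(x)=\E\,\varphi_\delta\big(\alpha(x+\xi e_i)\big)
\]
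the \emph{guaranteed response} of person $i$. It has three properties.

First, differentiating $\bar p_i(x+s)$ at $s=0$ and using Eq.~(\ref{steep}),
\begin{equation}\label{b1}
\bar\rho_i(x)\ge\beta_i(x),\qquad 0\le\beta_i(x)\le\delta^{-1/2}.
\end{equation}

Second, it is stable. Since $\int\varphi_\delta'^{\,2}/\varphi_\delta=1/\delta$, the Cauchy--Schwarz inequality gives
\[
|\varphi_\delta(u)-\varphi_\delta(u')|^2\le|\Phi_\delta(u)-\Phi_\delta(u')|/\delta .
\]
Let $x$ and $x'$ lie coordinatewise between $z^-$ and $z^+$. Monotonicity of $\alpha$ and Jensen's inequality then give
\begin{equation}\label{b2}
|\beta_i(x)-\beta_i(x')|\le\sqrt{\big(\bar p_i(z^+)-\bar p_i(z^-)\big)/\delta}.
\end{equation}

Third, its mean is bounded below. Fix $\xi$ and put $Y=\alpha(X+\xi e_i)$. As $\alpha$ is odd, the shift inequality shows that $\Prob(Y\le0)$ and $\Prob(Y\ge0)$ are both at least $\Phi_{1-\delta}(-|\xi|)$. Their sum is at least one. Hence some $t_0$ with $|t_0|\le|\xi|$ satisfies
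\[
\Prob(Y\le0)\ge\Phi_{1-\delta}(t_0),\qquad \Prob(Y\ge0)\ge\Phi_{1-\delta}(-t_0).
\]
The variable $Y$ is a 1-Lipschitz function of $X$. Isoperimetry applied to both events gives, for $t\ge0$,
\[
\Prob(|Y|\le t)\ge\Phi_{1-\delta}(t+t_0)+\Phi_{1-\delta}(t-t_0)-1=\Prob(|X_1-t_0|\le t).
\]
Since $\varphi_\delta(u)$ decreases with $|u|$, it follows that
\[
\E\varphi_\delta(Y)\ge\E\varphi_\delta(X_1-t_0)=\varphi(t_0)\ge\varphi(\xi).
\]
By Eq.~(\ref{a}) the average of $\varphi(\xi)$ is $a/2$. Therefore
\begin{equation}\label{b3}
\E\beta_i(X)\ge a/2 .
\end{equation}

The function $\alpha$ can also be formed with $\delta=1$. Eq.~(\ref{steep}) then gives $\Prob(c_i=1)\ge\E\Phi(S+\alpha(\xi e_i))$. Now $\alpha(\xi e_i)$ is odd in $\xi$ and at most $|\xi|$ in modulus, while $\Phi(S+t)+\Phi(S-t)$ decreases with $|t|$. Thus
\begin{equation}\label{comply}
\Prob(c_i=1)\ge\E\Phi(S+\xi),
\end{equation}
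and the right side is the value for an isolated person.
\begin{center}
\emph{On any network, each person follows the pressure at least as often as in isolation.}
\end{center}

\section{The worst network}

We now prove the upper bound in Theorem 1. The plan is to show that, outside a very unlikely set, the biases which defeat the pressure are far from their own mirror image. Isoperimetry then limits their probability.

Write $\tau=NS^3$. Fix $0<\eps<1/7$ with $7\eps<a-q$, and assume $\tau\ge\eps$. Set
\[
\delta=\eps^4,\qquad s=\eps S,\qquad \theta=(1-2\eps)S,\qquad r=(1-3\eps)S,
\]
\[
R^2=NS^{5/2},\qquad D=(1-3\eps)\sqrt{(a-q-7\eps)\tau}.
\]
Below, ``small $S$'' means smaller than a constant which depends only on $\eps$, $q$ and an upper bound for $T$. We show that for small $S$, on every network,
\begin{equation}\label{upper}
\Prob(C\le qNS)\le\Phi(-D)+2e^{-\tau/(8\eps)} .
\end{equation}

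\subsection{The resisting biases}

Let $m=\E M(h+\theta)$. If $m\ge(q+\eps^{-3})NS$, we apply Eq.~(\ref{tail}) with variance one to the whole bias. It gives $\Prob(C\le qNS)\le e^{-\tau/(8\eps)}$, and we are done. So we assume
\begin{equation}\label{smallm}
m<(q+\eps^{-3})NS .
\end{equation}

From now on bars refer to the variance $\delta=\eps^4$. Define the resisting set
\[
F=\{x:\ \bar M(x+\theta)\le(q+\eps)NS\}.
\]
The total fields are $(X+\theta)+Z+2s$. Eq.~(\ref{tail}), applied conditionally on $X$, gives
\begin{equation}\label{reduce}
\Prob(C\le qNS)\le\Prob(X\in F)+e^{-\tau/(8\eps)} .
\end{equation}
In both applications the condition $\lambda T\le s$ holds for small $S$.

\subsection{The responsive biases}

Let $\Gamma$ be the closed set of $x$ for which
\[
\sum_i\beta_i(x)\ge\frac{(a-\eps)N}2\qquad\mbox{and}\qquad \bar M(x+\theta)-\bar M(x-\theta)\le N\sqrt S .
\]
By Eqs.~(\ref{b1}) and (\ref{b3}), the variable $N^{-1}\sum_i\beta_i(X)$ lies in $[0,\eps^{-2}]$ and has mean at least $a/2$. So the first condition holds with probability at least $\eps^3/2$. The difference in the second condition is nonnegative and has mean $2m$. By Eq.~(\ref{smallm}) and Markov's inequality, that condition fails with probability at most $2(|q|+\eps^{-3})\sqrt S$. Thus $\Prob(X\in\Gamma)\ge\eps^3/4$ for small $S$.

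Since $R^2=\tau/\sqrt S\ge\eps/\sqrt S$, we have $R\ge2|\Phi^{-1}(\eps^3/4)|$ and $R^2\ge\tau/\eps$ for small $S$. Isoperimetry then gives
\begin{equation}\label{near}
\Prob(\dist(X,\Gamma)>R)\le\Phi(-R/2)\le e^{-\tau/(8\eps)} .
\end{equation}
It remains to treat $F'=\{x\in F:\dist(x,\Gamma)\le R\}$.

\subsection{The mirror image}

We claim that $F'$ and $-F'$ are at distance at least $2D$. Suppose instead that $x\in F'$, $y\in-F'$ and $v=y-x$ satisfy $\|v\|<2D$. Since $D^2\le(1+|q|)\tau$, we have $\|v\|\le R$ for small $S$.

Choose $x_0\in\Gamma$ with $\|x-x_0\|\le R$. Let $x^+$ and $x^-$ be the coordinatewise maximum and minimum of $x$, $y$ and $x_0$. Then
\[
\|x^\pm-x_0\|^2\le\|x-x_0\|^2+\|y-x_0\|^2\le5R^2 .
\]
Apply Eq.~(\ref{cost0}) to $\bar M$, with $s$ in place of $2r$. As $r+s=\theta$, we get
\begin{align*}
\bar M(x^++r)&\le\bar M(x_0+\theta)+10R^2/s^2,\\
\bar M(x^--r)&\ge\bar M(x_0-\theta)-10R^2/s^2 .
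\end{align*}
Here $R^2/s^2=\eps^{-2}N\sqrt S$. Put $d_j=\bar p_j(x^++r)-\bar p_j(x^--r)$. The second condition defining $\Gamma$ now gives
\[
\sum_jd_j\le11\eps^{-2}N\sqrt S .
\]

Take $b_j=\big(\beta_j(x_0)-\sqrt{d_j/\delta}\,\big)_+$. By Eqs.~(\ref{b1}) and (\ref{b2}), $\bar\rho_j\ge b_j$ on the whole box between $x^--r$ and $x^++r$. So condition (\ref{floor}) holds for the averaged functions. For small $S$, the Cauchy--Schwarz inequality gives
\[
B\ge\frac{(a-\eps)N}2-\sqrt{11}\,\eps^{-3}NS^{1/4}\ge\frac{(a-2\eps)N}2
\]
and
\[
v\cdot b\le2D\eps^{-2}\sqrt N\le2\sqrt{1+|q|}\;\eps^{-2}NS^{3/2}\le\eps NS .
\]
Since $a<1$, the first bound implies $2rB\ge(a-5\eps)NS$.

Both $x$ and $-y$ belong to $F$, and $r<\theta$. As $\bar M$ is odd and nondecreasing,
\[
\bar M(x+r)\le(q+\eps)NS,\qquad \bar M(y-r)\ge-(q+\eps)NS .
\]
Inserting these bounds in Eq.~(\ref{cost}) yields
\[
\|v\|^2\ge4r^2(a-q-7\eps)NS=4D^2 .
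\]
This contradiction proves the claim.

For $D'<D$, the closed $D'$-neighbourhood of $F'$ is therefore disjoint from its mirror image, and has probability at most $1/2$. Isoperimetry forces
\[
\Prob(X\in F')\le\Phi_{1-\delta}(-D)\le\Phi(-D).
\]
With Eqs.~(\ref{reduce}) and (\ref{near}) this proves Eq.~(\ref{upper}). The smallness required of $S$ is uniform as $T\to0$, and $a(T)$ is continuous. By dominated convergence on each fixed network, Eq.~(\ref{upper}) also holds at $T=0$.

Finally let $\tau\ge\tau_0>0$, put $\omega=\sqrt{(a-q)\tau}$ and fix $0<\kappa<1/2$. Choose $\eps\le\tau_0$ so small that, for all $\tau\ge\tau_0$,
\[
D\ge(1-\kappa)\omega\qquad\mbox{and}\qquad 2e^{-\tau/(8\eps)}\le\kappa\omega\varphi(\omega).
\]
The right side of Eq.~(\ref{upper}) is then at most $\Phi(-(1-2\kappa)\omega)$. Since $\kappa$ is arbitrary, this is the upper bound in Eq.~(\ref{main}).
\begin{center}
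\emph{No pattern of exchanges can protect the majority from a pressure much larger than $N^{-1/3}$.}
\end{center}

\section{The non-Gaussian individual}

We turn to regular biases and Theorem 2. Log-concave laws are included for the following reason. If a symmetric log-concave density $f$ has distribution function $H$, then $f\circ H^{-1}$ is concave. Hence $f\ge2f(0)\min(H,1-H)$. The density of $\eta_i$ equals the smaller of its two tails, so the increasing map from $\eta_i$ to this law is Lipschitz with constant $1/(2f(0))$.

We first bound the mean choice, by a differential inequality of the Moore--Shannon type [20]. Let $g$ be nondecreasing and Lipschitz with values in $[0,1]$, and let $\eta_1'$ be an independent copy of $\eta_1$. Then
\[
{\rm Var}\,g(\eta_1)\le\tfrac12\E|g(\eta_1)-g(\eta_1')|
=\int g'(t)\,\Prob(\eta_1\le t)\,\Prob(\eta_1>t)\,dt\le\E g'(\eta_1).
\]
The Efron--Stein inequality [21] bounds the variance of a function of independent variables by the sum of its mean one-variable variances. With $P(\theta)=\E p_i(h+\theta)$ and $0\le\psi_j'\le1$, it gives
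\[
{\rm Var}\,p_i(h+\theta)\le\E\rho_i(h+\theta)=P'(\theta).
\]
We also have $p_i(1-p_i)=\frac T2\partial_ip_i\le\frac T2\rho_i$. Taking its mean and adding the two bounds,
\[
P(1-P)\le(1+T/2)P' .
\]
Since $P(0)=1/2$, integration gives
\begin{equation}\label{mean}
\E M(h+\theta)\ge N\tanh\frac{\theta}{2+T}\qquad(\theta\ge0).
\end{equation}

Now let $r=S/4\le2$ and $\lambda=r^2/18=S^2/288$. The hypothesis $ST\le72$ means $\lambda T\le r$. Maurey's cost $w$ for the variables $\eta_i$ is convex and even, and its tangent at $2r$ is $r(t-r)/9$. Hence $w(t)\ge r(|t|-r)_+/9$. If $h$ and $h'$ are the images of $\eta$ and $\eta'$, Eq.~(\ref{cost0}) gives
\[
-\lambda M(h+3r)+\lambda M(h'+r)\le\frac r9\sum_j\big(|\eta_j-\eta_j'|-r\big)_+\le\sum_jw(\eta_j-\eta_j').
\]
By Eq.~(\ref{thermal}) and Maurey's inequality,
\[
\Prob(C\le0)\le\E e^{-\lambda M(h+3r)}\le e^{-\lambda\E M(h+r)} .
\]
Eq.~(\ref{mean}) now gives Eq.~(\ref{general}). The case $T=0$ follows by dominated convergence, and Theorem 2 is proved.

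Some regularity is necessary. With two-valued biases $\pm S_0$, as in the examples of [2], isolated rational persons ignore every pressure $S<S_0$.

\section{Illustration of the law}

Biases are standard Gaussian unless stated otherwise. We call a subgroup \emph{locked} when its internal exchanges tend to infinity, so that it chooses unanimously. Its probabilities are limits of those of finite networks. They are therefore lower bounds for the supremum in Eq.~(\ref{main}).

\subsection{The two extreme cases}

A locked rational group follows the sign of $NS+\sum_ih_i$. It opposes the pressure with probability $\Phi(-S\sqrt N)$. By the shift inequality, no rational group has a smaller value of $\Prob(C\le0)$.

For isolated persons, $C$ has mean $(a+o(1))NS$ and variance at most $N$. In both cases a pressure $S\gg N^{-1/2}$ wins.

\subsection{The minority case}

We now prove the lower bound in Theorem 1. Fix $\eps>0$. Lock
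\[
K=\lceil(a-q+3\eps)NS\rceil
\]
persons together and isolate all the others.

For small $S$, the choices of the isolated persons have a sum of mean at most $(a+\eps)NS$ and variance at most $N$. This sum exceeds $(a+2\eps)NS$ with probability at most $1/(\eps^2NS^2)$, which tends to zero. Otherwise a negative choice of the bloc makes $C<qNS$.

The bloc is independent of the others. It feels the field $KS+\sqrt K\zeta$, with $\zeta$ standard Gaussian. Put $t=(1+\eps)S\sqrt K$. When $\zeta\le-t$ this field is at most $-\eps KS$, which tends to $-\infty$ because $NS^2\to\infty$. The bloc then chooses $-1$ with probability $1-o(1)$, at any fixed $T$. Hence
\[
\Prob(C<qNS)\ge(1-o(1))\,\Phi(-t).
\]
The inequality $\varphi(u)\ge u\Phi(-u)$ implies $\Phi(-(1+\eps)t)\le e^{-\eps t^2}\Phi(-t)$. Since $t$ stays away from zero, for large $N$ we get
\[
\Prob(C<qNS)\ge\Phi\big(-(1+\eps)^2S\sqrt K\big).
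\]
Letting $\eps$ tend slowly to zero completes the proof of Theorem 1.

The same network shows that the exponent in Theorem 2 is sharp for identically distributed regular biases with a density bounded by $f_*$. Let their variance be $\sigma^2$ and fix $NS^3=\tau$. An isolated person has mean choice at most $2f_*S$. With $K=\lceil3f_*NS\rceil$, the central limit theorem gives $\liminf\Prob(C<0)\ge\Phi(-\sqrt{3f_*\tau}/\sigma)$.

The cube root has a simple origin. The bloc must outnumber the margin of the others, so $K\gtrsim NS$. Its net bias must compete with the pressure it feels, so $\sqrt K\gtrsim KS$. Both can hold only if $NS^3\lesssim1$.
\begin{center}
\emph{At the threshold, the best resistance to pressure comes from one cohesive minority of order $N^{2/3}$.}
\end{center}

\subsection{The equal status case}

In [2] everyone has the same number $n$ of partners and the same amplitude $I$. The cube root already appears in this class, with $n=3$ and $T=0$.

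There is a constant $\kappa_0>0$ with the following property [22]. For every large even $K$, some 3-regular graph on $K$ vertices has at least $\kappa_0k$ edges leaving each set of $k\le K/2$ vertices. Fix $NS^3=\tau$ with $N$ even. Place $K=(6+o(1))NS$ persons on such a graph, with $N-K$ divisible by four. Split the others into complete groups of four, and take $I=4/\kappa_0$.

Consider the large component at zero pressure, and let $k$ be the size of its minority. Reversing this minority gains at least $8k$ in exchange. It loses at most $2\sum|h_i|$, which is below $2K$ with probability tending to one. So $k\le K/4$ with probability tending to one. By symmetry, the component contributes at most $-K/2$ to $C$ with probability $1/2-o(1)$. The pressure shifts its fields by a vector of norm $S\sqrt K$, so this probability remains at least $\Phi(-\sqrt{6\tau})-o(1)$.

In a group of four the shift has norm $2S$. Each member therefore has mean choice at most $2\Phi(2S)-1\le2S$. Together these groups contribute a sum of mean at most $2NS$ and variance at most $4N$. Since $K/2=(3+o(1))NS$ and $NS\gg\sqrt N$,
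\[
\liminf\Prob(C<0)\ge\Phi(-\sqrt{6\tau}) .
\]
\begin{center}
\emph{The cube-root scale requires neither hubs nor unequal exchanges.}
\end{center}

\subsection{The leader case}

Following [2], a leader is a person with a strong bias. We give person 1 an additional fixed bias $-V<0$, and take $N^{-1/3}\ll S\ll1$.

Use averages with $\delta=1$. Eq.~(\ref{cost0}) with $r=S/8$, followed by Eq.~(\ref{comply}), gives
\[
\bar M(-Ve_1+S/2)\ge\E M(h+S/4)-\frac{16V}{S}\ge\frac{(a+o(1))NS}4-\frac{16V}S .
\]
If $V=o(NS^2)$, Eq.~(\ref{tail}) with $s=S/4$ then yields, on every network,
\[
\Prob(C\le0)\le\exp\{-(a+o(1))NS^3/512\}\to0 .
\]

Conversely, take $V=2aNS^2$. Put the leader in a locked bloc of $K=\lceil\frac32aNS\rceil$ persons and isolate the others. The field on the bloc has mean $-(\frac12+o(1))aNS^2$ and standard deviation $\sqrt K=o(NS^2)$. With probability tending to one, the bloc follows the leader and outvotes the others.
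\begin{center}
\emph{On the most favorable network, a leader needs a bias of order $NS^2$ to defeat the pressure.}
\end{center}

\section{Conclusion}

The efficiency of a weak pressure, found in [2] for unbiased groups, has been extended to biased groups on every network and given its sharp form. The results are the following.
\begin{description}
\item[*] A pressure wins the majority on all networks exactly when $S\gg N^{-1/3}$, in units of the typical bias.
\item[*] For Gaussian biases the worst failure probability is given by Eq.~(\ref{main}). Temperature enters only through the susceptibility of one isolated person.
\item[*] With such biases, exchanges never make a person less likely to comply. They can still make the majority much less likely to do so.
\item[*] One cohesive minority is asymptotically as effective against the pressure as any other structure.
\end{description}

These statements concern the maximum of $G$ and its thermal version. They do not cover the local maxima in which a sequence of individual updates may stop. The exact constant has been obtained for Gaussian biases and small pressure. Its value for other laws, and the exact exponential rate at fixed $S$, remain open.

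\subsection*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item S. Galam and S. Moscovici, Eur. J. Soc. Psychol. 21 (1991) 49.
\item S. Galam, Rational group decision making: a random field Ising model at $T=0$, Physica A 238 (1997) 66, arXiv:cond-mat/9702163.
\item W. A. Brock and S. N. Durlauf, Rev. Econ. Stud. 68 (2001) 235.
\item Q. Michard and J.-P. Bouchaud, Eur. Phys. J. B 47 (2005) 151.
\item J. M. G. Amaro de Matos, A. E. Patrick and V. A. Zagrebnov, J. Stat. Phys. 66 (1992) 139.
\item C. K\"ulske, J. Stat. Phys. 88 (1997) 1257.
\item S. Chatterjee, Features of a spin glass in the random field Ising model, arXiv:2307.07634.
\item S. Lee, N. Deb and S. Mukherjee, Fluctuations in random field Ising models, arXiv:2503.21152.
\item S. Chatterjee, Absence of replica symmetry breaking in the random field Ising model, arXiv:1404.7178.
\item J. Barbier, C. L. Chan and N. Macris, Concentration of multi-overlaps for random ferromagnetic spin models, arXiv:1901.06521.
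\item N. Romero, Conviction versus conformity in a random-field Ising electorate, arXiv:2610.32021.
\item O. H\"aggstr\"om, G. Kalai and E. Mossel, A law of large numbers for weighted majority, arXiv:math/0406509.
\item E. Mossel, J. Neeman and O. Tamuz, Majority dynamics and aggregation of information in social networks, arXiv:1207.0893.
\item B. Golub and M. O. Jackson, Am. Econ. J. Microecon. 2 (2010) 112.
\item C. Borell, Invent. Math. 30 (1975) 207; V. N. Sudakov and B. S. Tsirelson, J. Soviet Math. 9 (1978) 9.
\item J. Kuelbs and W. V. Li, Some shift inequalities for Gaussian measures, in \emph{High Dimensional Probability}, Birkh\"auser (1998).
\item B. Maurey, Some deviation inequalities, Geom. Funct. Anal. 1 (1991) 188.
\item C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. 22 (1971) 89.
\item M. Aizenman and J. Wehr, Commun. Math. Phys. 130 (1990) 489.
\item E. F. Moore and C. E. Shannon, J. Franklin Inst. 262 (1956) 191.
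\item S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press (2013), Theorem 3.1.
\item B. Bollob\'as, The isoperimetric number of random regular graphs, Eur. J. Combin. 9 (1988) 241.
\end{enumerate}

\end{document}
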